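# A short proof of the dynamical correspondence for $L^2$-Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang showed that the $L^2$-Betti numbers of a chain complex over the integral group ring of a sofic group equal its mean ranks and mean dimensions, and that they measure the failure of the addition formula. His proof rests on the Li–Liang theorem that relative von Neumann–Lück rank, mean rank and mean dimension coincide. We prove both theorems directly from the definitions, using one finite system of integer linear equations. We also point out a finiteness hypothesis that is necessary for one implication in Liang's statement.

## 1. Introduction

### Definitions

Let $\Gamma$ be a countable group. Let $L$ be its von Neumann algebra, with trace $\operatorname{tr}$ and Lück's dimension function $\dim$. Modules are left modules, and $\otimes$ means $\otimes_{\mathbb Z\Gamma}$. Put $[d]=\{1,\dots,d\}$ and $\mathbb T=\mathbb R/\mathbb Z$.

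Let $N\subseteq M$ be $\mathbb Z\Gamma$-modules. The letters $A\subseteq N$, $B\subseteq M$ and $F\subseteq\Gamma$ always denote nonempty finite sets. The following definitions are those of [L].

**Von Neumann–Lück rank.** Put
$$\operatorname{vrk}(N|M)=\dim\operatorname{im}(L\otimes N\to L\otimes M).$$

**Mean rank.** A *sofic approximation* is a sequence of maps $\sigma_i:\Gamma\to\operatorname{Sym}(d_i)$, with $d_i\to\infty$, such that for fixed $s,t\in\Gamma$ all but $o(d_i)$ points $v$ satisfy $\sigma_{i,s}\sigma_{i,t}v=\sigma_{i,st}v$ and, if $s\ne t$, also $\sigma_{i,s}v\ne\sigma_{i,t}v$. The group is *sofic* if such a sequence exists, and then we fix one.

For any map $\sigma:\Gamma\to\operatorname{Sym}(d)$, form the abelian group
$$G=M^d\big/\big\langle\, b^{(v)}-(sb)^{(\sigma_sv)}:b\in B,\ s\in F,\ v\in[d]\,\big\rangle ,$$
where $u^{(v)}$ has $u$ in position $v$ and zeros elsewhere. Write $[u,v]$ for the class of $u^{(v)}$. Let $r(A,B,F,\sigma)$ be the rank of the subgroup generated by the $[a,v]$ with $a\in A$ and $v\in[d]$. Put
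$$\operatorname{mrk}(N|M)=\sup_A\,\inf_{B,F}\,\limsup_i\frac{r(A,B,F,\sigma_i)}{d_i}.$$

**Mean dimension.** Let $M$ be countable. The group $\Gamma$ acts on $\widehat M=\operatorname{Hom}(M,\mathbb T)$ by $(s\chi)(u)=\chi(s^{-1}u)$, and restriction is a factor map $\pi:\widehat M\to\widehat N$. Fix any compatible metric $\rho$ on $\widehat M$, and set
$$\operatorname{Map}(F,\delta,\sigma)=\Big\{\varphi\in\widehat M^{\,d}:\ \frac1d\sum_v\rho(s\varphi_v,\varphi_{\sigma_sv})^2\le\delta^2\text{ for all }s\in F\Big\}.$$
This set is compact and contains $0$.

The *order* of a finite cover is its maximal multiplicity minus one. For a finite open cover $\mathcal U$ of $\widehat N$, restrict the product cover $\mathcal U^d$ to $\pi^d(\operatorname{Map}(F,\delta,\sigma))$. Let $D(\mathcal U,F,\delta,\sigma)$ be the least order of a finite open refinement of this restricted cover. Put
$$\operatorname{mdim}(\widehat N|\widehat M)=\sup_{\mathcal U}\,\inf_{F,\,\delta>0}\,\limsup_i\frac{D(\mathcal U,F,\delta,\sigma_i)}{d_i}.$$

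The absolute invariants $\operatorname{vrk}(M)$, $\operatorname{mrk}(M)$ and $\operatorname{mdim}(\widehat M)$ are the case $N=M$.

**Chain complexes.** For a chain complex of $\mathbb Z\Gamma$-modules $\cdots\to C_1\xrightarrow{\partial_1}C_0\to C_{-1}=0$, put
$$\begin{aligned}
\beta_j^{(2)}&=\dim H_j(L\otimes C_*),\\
\operatorname{mrk}_j&=\operatorname{mrk}(\operatorname{coker}\partial_{j+1})-\operatorname{mrk}(\operatorname{im}\partial_j|C_{j-1}),\\
\operatorname{mdim}_j&=\operatorname{mdim}(\ker\widehat{\partial_{j+1}})-\operatorname{mdim}(\operatorname{im}\widehat{\partial_j}\,|\,\widehat{C_{j-1}}).
\end{aligned}$$

### The theorems

**Theorem A** (Liang [L, Theorem 1.2]). *Suppose that $\operatorname{vrk}(C_j)<\infty$.*

1. *We have $\beta_j^{(2)}=\operatorname{vrk}(\operatorname{coker}\partial_{j+1})-\operatorname{vrk}(\operatorname{im}\partial_j|C_{j-1})$, and both terms are finite.*
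2. *If $\Gamma$ is sofic, then $\beta_j^{(2)}=\operatorname{mrk}_j$. If also $C_j$ and $C_{j-1}$ are countable, then $\operatorname{mrk}_j=\operatorname{mdim}_j$.*
3. *If $\operatorname{im}\partial_{j+1}=\ker\partial_j$, then*
$$\operatorname{vrk}(\operatorname{coker}\partial_j)+\operatorname{vrk}(\operatorname{im}\partial_j)=\operatorname{vrk}(C_{j-1})+\beta_j^{(2)}.$$
*If also $\Gamma$ is sofic and $C_j$, $C_{j-1}$ are countable, then*
$$\operatorname{mdim}(\ker\widehat{\partial_j})+\operatorname{mdim}(\operatorname{im}\widehat{\partial_j})=\operatorname{mdim}(\widehat{C_{j-1}})+\beta_j^{(2)}.$$

The *addition formulas*, or *Juzvinskiĭ formulas*, are the identities in (3) without the term $\beta_j^{(2)}$. So $\beta_j^{(2)}=0$ implies them. Conversely, each implies $\beta_j^{(2)}=0$ provided $\operatorname{vrk}(C_{j-1})<\infty$.

The 2017 preprint of [L] states (3) as this equivalence without the proviso. The proviso cannot be dropped. When $\operatorname{vrk}(C_{j-1})=\infty$ both formulas read $\infty=\infty$, and Section 5 gives such an example with $\beta_j^{(2)}>0$. Apart from this false case, Theorem A contains Liang's whole statement.

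Nearly all the difficulty of Theorem A lies in the following result, which we prove in full.

**Theorem B** (Li–Liang [LL2]). *Let $\Gamma$ be sofic. For all $\mathbb Z\Gamma$-modules $N\subseteq M$ we have $\operatorname{mrk}(N|M)=\operatorname{vrk}(N|M)$. If $M$ is countable, then $\operatorname{mdim}(\widehat N|\widehat M)=\operatorname{mrk}(N|M)$.*

### Previous proofs

Li and Liang [LL1] proved that the three absolute invariants agree for amenable groups. Sofic mean dimension is due to Li [Li1]. Hayes [H] identified sofic *metric* mean dimension with $\operatorname{vrk}$ for finitely generated modules. He also treated mean dimension for finitely presented modules and approximations by finite quotients.

To our knowledge, the only earlier proof of Theorem A is Liang's. It imports Theorem B from [LL2, Theorems 1.1, 7.2, 10.1], with an adaptation from ultralimits to upper limits. In [LL2], the first equality of Theorem B is reached through:

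- an addition formula and continuity properties for mean length (Section 3);
- a computation for submodules of free modules (Section 6);
- a uniqueness theorem for relative rank functions (Section 7; see also [Li2]).

The second equality is obtained together with a theory of relative metric mean dimension (Sections 8–10). That paper also proves results about general length functions and metric mean dimension, which we neither need nor reprove.

### What is new

The contribution is the proof, which makes two simplifications.

**The ranks are compared before taking suprema and infima.** For each fixed $(A,B,F)$, one matrix computes both $r(A,B,F,\sigma)$ and the dimension of an explicit subquotient of $L\otimes_{\mathbb Z}M$. This treats all modules at once. It needs no addition formula or continuity theorem for mean rank, no uniqueness theorem, and no reduction through special classes of modules.

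**Mean dimension is bounded by a direct count.** Round the approximate solutions of the same linear system to multiples of $1/q$. Their $A$-coordinates then take at most $K^dq^r$ values, with $K$ independent of $q$. A product of explicit circle maps turns this count into a dimension bound. We need no metric mean dimension and no specially constructed metric. This half of the proof also uses no spectral theory and no soficity.

Several ideas are borrowed. Lemma 2 is the approximation theorem of Lück [Lü1] and Elek–Szabó [ES], and we include its standard proof. Lemma 3 is the cube argument of [LL1, Section 4], which goes back to Pontryagin. Lemma 4 is in the spirit of the covering estimates in [LL1, H, LL2]. The random choice in Lemma 5 follows Lindenstrauss–Weiss [LW, Theorem 4.2]. Our circle maps replace the iterated radial projections of their argument, which is also used in [Li1] and [Ba].

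### Facts used

Besides the spectral theorem and elementary algebra, topology and measure theory, we use three textbook facts.

**(F1)** [Lü2, Theorem 6.7] The function $\dim$, with values in $[0,\infty]$, is additive on short exact sequences. The dimension of a directed union of submodules is the supremum of their dimensions. For a projection $E\in M_n(L)$, we have $\dim L^nE=\operatorname{tr}E$.

**(F2)** (Lebesgue; see [LW, Lemma 3.2]) If no member of a finite open cover of an $r$-dimensional cube meets two opposite faces, then the cover has order at least $r$.

**(F3)** (See [LW, Proposition 2.4]) Let $\mathcal W$ be a finite open cover of a compact metrizable space $Z$. Let $g:Z\to P$ be a continuous map to a compact polyhedron of dimension at most $k$. If each fibre lies in a member of $\mathcal W$, then $\mathcal W$ has a finite open refinement of order at most $k$.

To see (F3), refine the open cover $\{P\setminus g(Z\setminus W):W\in\mathcal W\}$ of $P$ to order at most $k$, and pull it back.

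## 2. One linear system

Fix $A,B,F$. Let $S=A\cup B\cup FB$ and $n=|S|$, and let $(e_u)_{u\in S}$ be the standard basis of $\mathbb Z^S$. Choose a finite generating set $\Lambda$ for the kernel of the map $\mathbb Z^S\to M$, $e_u\mapsto u$. Let $f$ be the $m\times n$ matrix over $\mathbb Z\Gamma$ with rows
$$\lambda\quad(\lambda\in\Lambda),\qquad s\,e_b-e_{sb}\quad(s\in F,\ b\in B).$$
Write $f=f_0+\sum_{s\in F}f_s\,s$ with integer matrices, where $f_s$ records the terms $s\,e_b$ and $f_0$ records all other terms.

Given $\sigma:\Gamma\to\operatorname{Sym}(d)$, let $P_s$ be the permutation matrix with $(P_sy)(\sigma_sv)=y(v)$. Using Kronecker products, define the integer matrix
$$T=T_\sigma=f_0\otimes_{\mathbb Z}1+\sum_{s\in F}f_s\otimes_{\mathbb Z}P_s .\tag{1}$$
For $x\in\mathbb R^{S\times[d]}$, the $md$ coordinates of $Tx$ are, in some order,
$$\sum_{u\in S}\lambda_u\,x(u,v)\qquad\text{and}\qquad x(b,v)-x(sb,\sigma_sv).\tag{2}$$

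Let $f'$ be $f$ with the rows $e_a$, $a\in A$, appended and recorded in $f_0$. The corresponding matrix $T'$ satisfies
$$\ker T'=\{x\in\ker T:\ x|_{A\times[d]}=0\}.$$

Choose $I\subseteq A\times[d]$ indexing a maximal linearly independent subfamily of the elements $[a,v]\in G$. Then $|I|=r:=r(A,B,F,\sigma)$.

**Lemma 1.**

(a) *There are homomorphisms $\xi_\alpha:G\to\mathbb R$, for $\alpha\in I$, with $\xi_\alpha[\alpha]=1$ and $\xi_\alpha[\alpha']=0$ for $\alpha'\in I\setminus\{\alpha\}$.*

(b) *For $x\in\mathbb R^{S\times[d]}$, the restriction $x|_{A\times[d]}$ is determined by $Tx$ and $x|_I$.*

(c) *We have $r=\dim_{\mathbb R}\ker T-\dim_{\mathbb R}\ker T'$.*

*Proof.* Since $\mathbb R$ is divisible, a homomorphism from a subgroup of $G$ to $\mathbb R$ extends to $G$. This gives (a).

The elements $[u,v]$ with $u\in S$ generate the subgroup $\langle S\rangle^d/\langle b^{(v)}-(sb)^{(\sigma_sv)}\rangle$ of $G$, and (2) lists defining relations for it. So $\ker T$ consists exactly of the vectors $x(u,v)=\xi[u,v]$ with $\xi\in\operatorname{Hom}(G,\mathbb R)$.

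Each $[a,v]$ with $a\in A$ has a nonzero multiple in the subgroup generated by the $[\alpha]$, $\alpha\in I$. Hence $Tx=0$ and $x|_I=0$ imply $x|_{A\times[d]}=0$. By linearity this is (b).

Finally, the restriction map $\ker T\to\mathbb R^I$ is onto by (a), and its kernel is $\ker T'$ by (b). This gives (c). ∎

## 3. Mean rank equals von Neumann–Lück rank

**Lemma 2** (Lück; Elek–Szabó). *Let $f=f_0+\sum_{s\in F}f_ss$, where $f_0$ and the $f_s$ are any integer $m\times n$ matrices. Define $T_i=T_{\sigma_i}$ by (1) along a sofic approximation. Then*
$$\lim_i\frac{\dim_{\mathbb R}\ker T_i}{d_i}=\dim(L^n/L^mf).$$

*Proof.* Let $\mu(\Omega)=\operatorname{tr}1_\Omega(f^*f)$. Let $\mu_i$ be the eigenvalue counting measure of $T_i^*T_i$, divided by $d_i$. These measures have mass $n$ and are supported in a common interval $[0,c]$ with $c\ge1$.

By soficity, the normalized trace of a word in the $P_s^{\pm1}$ tends to $1$ if the word is trivial in $\Gamma$, and to $0$ otherwise. So the moments of $\mu_i$ converge to those of $\mu$, and $\mu_i\to\mu$ weakly.

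The product of the nonzero eigenvalues of $T_i^*T_i$ is, up to sign, a coefficient of its characteristic polynomial. It is therefore a positive integer. For $0<\varepsilon<1$ this gives $1\le\varepsilon^{\mu_i((0,\varepsilon))}c^n$. Since $\{0\}$ is closed and $[0,\varepsilon)$ is open in $[0,c]$, we get
$$\limsup_i\mu_i(\{0\})\le\mu(\{0\})\le\liminf_i\mu_i([0,\varepsilon))\le\liminf_i\mu_i(\{0\})+\frac{n\log c}{\log(1/\varepsilon)}.$$
Letting $\varepsilon\to0$ shows that $\dim_{\mathbb R}\ker T_i/d_i=\mu_i(\{0\})$ tends to $\mu(\{0\})$.

Put $E_\varepsilon=1_{(\varepsilon,\infty)}(f^*f)$ for $\varepsilon\ge0$. Then $f=fE_0$, and $E_\varepsilon\in M_n(L)f^*f$ for $\varepsilon>0$. Hence $L^nE_\varepsilon\subseteq L^mf\subseteq L^nE_0$ for $\varepsilon>0$. By (F1), letting $\varepsilon\to0$ gives $\dim L^mf=n-\mu(\{0\})$. ∎

**Proof of the first equality in Theorem B.** Consider the $L$-module $V=L\otimes_{\mathbb Z}M$ and its submodules
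$$W_A=\sum_{a\in A}L\,(1\otimes_{\mathbb Z}a),\qquad R_{B,F}=\sum_{b\in B,\ s\in F}L\,(s\otimes_{\mathbb Z}b-1\otimes_{\mathbb Z}sb).$$
Let $R$ be the directed union of the $R_{B,F}$. Then $V/R=L\otimes M$, by the definition of the tensor product.

Fix $A,B,F$, and take $f,f'$ from Section 2. The abelian group $L$ is torsion-free, hence flat over $\mathbb Z$. So the map $L^n\to V$, $e_u\mapsto1\otimes_{\mathbb Z}u$, has kernel generated by $\Lambda$. It sends the remaining rows of $f$ to the generators of $R_{B,F}$. It therefore induces an embedding
$$L^n/L^mf\hookrightarrow V/R_{B,F}.$$

The submodule of $L^n/L^mf$ generated by the $e_a$, $a\in A$, is thus isomorphic to $W_A/(W_A\cap R_{B,F})$. The quotient by this submodule is $L^n/L^{m+|A|}f'$. Lemma 1(c), and Lemma 2 applied to $f$ and $f'$, now give
$$\lim_i\frac{r(A,B,F,\sigma_i)}{d_i}=\dim W_A-\dim(W_A\cap R_{B,F}).\tag{3}$$
All terms here are at most $|A|$.

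By (F1), the infimum of (3) over $B,F$ is $\dim W_A-\dim(W_A\cap R)$. This is the dimension of the image of $W_A$ in $L\otimes M$. As $A\subseteq N$ varies, the directed union of these images is the image of $L\otimes N$. By (F1) again, the supremum over $A$ is $\operatorname{vrk}(N|M)$. ∎

## 4. Mean dimension equals mean rank

In this section $M$ is countable, and $\sigma:\Gamma\to\operatorname{Sym}(d)$ is an arbitrary map with $d$ arbitrary. For $\theta\in\mathbb T$, write $|\theta|$ for its distance to $0$. We compute $\lfloor q\theta\rfloor$ using the representative of $\theta$ in $[0,1)$. Recall that $\widehat M$ and $\widehat N$ are compact in the topology of pointwise convergence.

**Lemma 3** (lower bound). *For every $A$ there is $\mathcal U$ with the following property. For all $F$ and $\delta>0$ there is $B$ such that, for every $\sigma$,*
$$r(A,B,F,\sigma)\le D(\mathcal U,F,\delta,\sigma).$$

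*Proof.* Let $\mathcal U$ be the join, over $a\in A$, of the covers of $\widehat N$ by the two sets $\{\chi:\chi(a)\ne0\}$ and $\{\chi:\chi(a)\ne\frac12\}$.

Given $F$ and $\delta$, compactness provides a nonempty finite $B_0\subseteq M$ such that characters agreeing on $B_0$ are at $\rho$-distance at most $\delta$. Put $B=F^{-1}B_0$. Using Lemma 1(a), define a continuous map $\tau\mapsto\varphi^\tau$ from $[0,\frac12]^I$ to $\widehat M^{\,d}$ by
$$\varphi^\tau_v(u)=\sum_{\alpha\in I}\tau_\alpha\,\xi_\alpha[u,v]\pmod 1 .$$
For $u\in B_0$ and $s\in F$ we have $[s^{-1}u,v]=[u,\sigma_sv]$. So $s\varphi^\tau_v$ and $\varphi^\tau_{\sigma_sv}$ agree on $B_0$, and $\varphi^\tau\in\operatorname{Map}(F,\delta,\sigma)$.

Moreover, $\varphi_v^\tau(a)=\tau_{(a,v)}$ for $(a,v)\in I$. Hence any finite open refinement of the restricted cover $\mathcal U^d$ pulls back under $\tau\mapsto\pi^d(\varphi^\tau)$ to a cover of the cube in which no member meets two opposite faces. By (F2), its order is at least $|I|=r$. ∎

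For $q\in\mathbb N$, call $(\lfloor q\varphi_v(a)\rfloor)_{(a,v)\in A\times[d]}$ the *$q$-word* of $\varphi\in\widehat M^{\,d}$.

**Lemma 4** (counting). *Given $A,B,F$, there is a constant $K$ with the following property. For every $q\in\mathbb N$ there is $\delta>0$ such that, for every $\sigma$, the elements of $\operatorname{Map}(F,\delta,\sigma)$ have at most $K^dq^{\,r(A,B,F,\sigma)}$ distinct $q$-words.*

*Proof.* Choose an integer $c\ge2$ with $\|\lambda\|_1\le c$ for all $\lambda\in\Lambda$. By (2), every row of $T$ has $1$-norm at most $c$.

Given $q$, uniform continuity provides $\kappa>0$ such that
$$|\chi(u)-\chi'(u)|\le\frac1{2q}+\kappa\,\rho(\chi,\chi')\qquad(u\in S,\ \chi,\chi'\in\widehat M).$$
Put $\delta=1/(2q\kappa)$.

Let $\varphi\in\operatorname{Map}(F,\delta,\sigma)$. Let $y(u,v)\in[0,1)$ represent $\varphi_v(u)$ for $u\in S$, and put $x=\lfloor qy\rfloor$ coordinatewise. Let $w\in\mathbb Z^{md}$ be obtained by rounding each coordinate of $Ty$ to a nearest integer. Then $\|w\|_1\le cmd$.

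The coordinates of $Ty$ of the first kind in (2) are integers, because each $\varphi_v$ is a homomorphism. Those of the second kind equal $(s\varphi_v)(sb)-\varphi_{\sigma_sv}(sb)$ modulo $1$. For fixed $s$ and $b$, the average over $v$ of their distances to $\mathbb Z$ is at most $\frac1{2q}+\kappa\delta=\frac1q$, by Cauchy–Schwarz. So $\|Ty-w\|_1\le md/q$. The integer vector
$$z:=Tx-qw=q(Ty-w)+T(x-qy)$$
therefore satisfies $\|z\|_1\le(1+c)md$.

Since $\sum_{h\in\mathbb Z^k}2^{-\|h\|_1}=3^k$, at most $2^t3^k$ vectors of $\mathbb Z^k$ have $1$-norm at most $t$. So the pair $(w,z)\in\mathbb Z^{2md}$ takes at most $K^d$ values, where
$$K=(9\cdot2^{2c+1})^m$$
does not depend on $q$ or $\sigma$. Thus $Tx=qw+z$ takes at most $K^d$ values, and $x|_I$ takes at most $q^r$ values. By Lemma 1(b), these two vectors determine the $q$-word $x|_{A\times[d]}$. ∎

**Lemma 5** (upper bound). *For every $\mathcal U$ there is $A$ with the following property. For all $B$, $F$ and $\varepsilon>0$ there is $\delta>0$ such that, for every $\sigma$,*
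$$D(\mathcal U,F,\delta,\sigma)\le r(A,B,F,\sigma)+\varepsilon d.$$

*Proof.* By the Lebesgue number lemma, there are $A$ and an integer $\ell\ge3$ such that, for each $\chi\in\widehat N$, the set
$$\{\chi'\in\widehat N:\ |\chi'(a)-\chi(a)|\le2/\ell\text{ for all }a\in A\}\tag{4}$$
lies in a member of $\mathcal U$. Given $B,F,\varepsilon$, take $K$ from Lemma 4. Choose $p\in\mathbb N$ with $p^\varepsilon>K(2\ell)^{|A|}$, put $q=\ell p$, and take $\delta$ from Lemma 4. Fix $\sigma$, and put $J=A\times[d]$ and $k=r+\varepsilon d$.

*Choosing residues.* Pick $t\in\{0,\dots,p-1\}^J$ uniformly at random. A given word is congruent to $t$ modulo $p$ in more than $k$ positions with probability at most $2^{|J|}p^{-k}$, by a union bound over sets of positions. Since $r\le|J|=|A|d$, the probability that this happens for the $q$-word of some $\varphi\in\operatorname{Map}(F,\delta,\sigma)$ is at most
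$$K^d(\ell p)^r\,2^{|J|}p^{-k}\le\big(K(2\ell)^{|A|}p^{-\varepsilon}\big)^d<1 .$$
Fix a $t$ for which it happens for no such $\varphi$.

*Circle maps.* Cut $\mathbb T$ into $\ell$ long arcs at the *vertices* $0,\frac1\ell,\dots,\frac{\ell-1}\ell$. Cut each long arc into $p$ equal short arcs, numbered $0,\dots,p-1$ in order. For $0\le\nu<p$, define $h_\nu:\mathbb T\to\mathbb T$ on each long arc as follows. It stretches short arc number $\nu$ linearly over the whole long arc, and collapses the parts before and after it to the initial and final vertex respectively.

The map $h_\nu$ is continuous and moves each point by at most $1/\ell$. Also, $h_\nu(\theta)$ is a vertex unless $\lfloor q\theta\rfloor\equiv\nu\pmod p$.

*Conclusion.* Define
$$g:\pi^d(\operatorname{Map}(F,\delta,\sigma))\to\mathbb T^J,\qquad g(\psi)_{(a,v)}=h_{t(a,v)}(\psi_v(a)).$$
By the choice of $t$, at most $k$ coordinates of $g(\psi)$ are not vertices. So $g$ maps into the $\lfloor k\rfloor$-skeleton of the product cell structure on $\mathbb T^J$.

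If $g(\psi)=g(\psi')$, then $|\psi_v(a)-\psi'_v(a)|\le2/\ell$ for all $(a,v)\in J$. By (4), each fibre of $g$ lies in a member of $\mathcal U^d$. Now (F3) gives $D(\mathcal U,F,\delta,\sigma)\le k$. ∎

**Proof of the second equality in Theorem B.** In Lemmas 3 and 5 put $\sigma=\sigma_i$, divide by $d_i$, and take upper limits. Lemma 3 gives, for every $A$,
$$\inf_{B,F}\limsup_i\frac{r(A,B,F,\sigma_i)}{d_i}\le\operatorname{mdim}(\widehat N|\widehat M).$$
Lemma 5 gives, for every $\mathcal U$ and $\varepsilon>0$,
$$\inf_{F,\delta}\limsup_i\frac{D(\mathcal U,F,\delta,\sigma_i)}{d_i}\le\operatorname{mrk}(N|M)+\varepsilon .$$
Take suprema over $A$ and $\mathcal U$, and let $\varepsilon\to0$. ∎

Lemmas 3 and 5 are uniform in $\sigma$, and the limit in (3) exists. So the same proof applies with the ultralimits used in [LL2].

## 5. Proof of Theorem A

Put $Q=\operatorname{coker}\partial_{j+1}$ and $N=\operatorname{im}\partial_j$. By right exactness of the tensor product, $L\otimes Q=(L\otimes C_j)/\operatorname{im}(1\otimes\partial_{j+1})$, and we have an exact sequence
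$$0\to H_j(L\otimes C_*)\to L\otimes Q\to L\otimes C_{j-1}\to L\otimes\operatorname{coker}\partial_j\to0 .$$
Since $Q\to N$ is onto, the middle map has the same image as $L\otimes N\to L\otimes C_{j-1}$. Hence (F1) gives
$$\operatorname{vrk}(Q)=\beta_j^{(2)}+\operatorname{vrk}(N|C_{j-1}),\tag{5}$$
$$\operatorname{vrk}(C_{j-1})=\operatorname{vrk}(N|C_{j-1})+\operatorname{vrk}(\operatorname{coker}\partial_j).\tag{6}$$

**Part 1.** We have $\operatorname{vrk}(Q)\le\operatorname{vrk}(C_j)<\infty$. So all terms of (5) are finite, and we may subtract.

**Part 2.** The equality $\beta_j^{(2)}=\operatorname{mrk}_j$ follows from Part 1 and Theorem B.

For the second equality, Pontryagin duality identifies $\ker\widehat{\partial_{j+1}}$ equivariantly with $\widehat Q$. The map $\widehat{\partial_j}$ is the surjective restriction $\widehat{C_{j-1}}\to\widehat N$ followed by an embedding $\widehat N\hookrightarrow\widehat{C_j}$. This identifies the factor map $\widehat{C_{j-1}}\to\operatorname{im}\widehat{\partial_j}$ with that restriction. Theorem B now gives $\operatorname{mdim}_j=\operatorname{mrk}_j$ term by term.

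**Part 3.** Exactness at $C_j$ gives $Q\cong N$. Add $\operatorname{vrk}(\operatorname{coker}\partial_j)$ to both sides of (5) and use (6). This gives the first identity. The second follows from it by Theorem B, since $\ker\widehat{\partial_j}\cong\widehat{\operatorname{coker}\partial_j}$ and $\operatorname{im}\widehat{\partial_j}\cong\widehat N$. ∎

**Example (the finiteness proviso is necessary).** Let $\Gamma$ be the free group on $a,b$, which is sofic. Let $P$ be a free $\mathbb Z\Gamma$-module of countably infinite rank. Put $C_1=(\mathbb Z\Gamma)^2$ and $C_0=\mathbb Z\Gamma\oplus P$, let all other $C_j$ be zero, and set
$$\partial_1(x,y)=\big(x(a-1)+y(b-1),\,0\big).$$
The map $\partial_1$ is injective because the Cayley graph is a tree. So the complex is exact at $C_1$, and $\operatorname{vrk}(C_1)=2$. The image of $1\otimes\partial_1$ lies in a copy of $L$, so $\beta_1^{(2)}\ge1$. But $\operatorname{vrk}(C_0)=\operatorname{vrk}(\operatorname{coker}\partial_1)=\infty$. Thus the addition formula for $\operatorname{vrk}$ holds, and by Theorem B so does the one for mean dimension.
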